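# A stochastic Gross-Pitaevskii equation for modes of any occupation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic Gross-Pitaevskii equation of Gardiner and Davis describes only highly occupied modes, and treats the rest of the gas as a thermal reservoir. We construct a stochastic Gross-Pitaevskii equation for the whole gas, with no energy cutoff, no reservoir and no high temperature expansion. It is based on normal ordering, in which the spontaneous collisions missing from classical field theory can be represented by a positive diffusion. The result is one Itô equation for one complex field, defined for any trap. For a uniform, weakly interacting gas whose mode phases are repeatedly randomized, we prove that this equation and the exact quantum dynamics follow the same quantum Boltzmann equation. The error bound is explicit, and holds on any finite kinetic time interval, for high or low occupation, with or without a condensate. Under the same conditions the Gross-Pitaevskii and truncated Wigner methods make errors of order one.

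## 1. Introduction

A Bose gas at finite temperature has a few modes containing very many atoms, and very many modes containing less than one. Condensate growth and thermalization move atoms between the two kinds, so one would like a single field equation which is valid for both.

Building on [1, 2], Gardiner and Davis [3] divided the modes at an energy $E_R$, and derived a stochastic Gross-Pitaevskii equation for the lower band. They assumed that the lower band is highly occupied, that its excitation energies are much less than $k_BT$, and that the upper band is thermal. Their theory has since been extensively developed [4, 5]. Krause and Bradley have added the evaporative term omitted in [3], which they found comparable to the growth term [6], and have enlarged the reservoir to include phonons [7]. Deuar and Pietraszewicz [8] removed the cutoff by letting the reservoir impose Bose-Einstein occupations on the high modes. All of these theories need a reservoir of given temperature, and in none does the field by itself collide at the quantum rate. The obstacle is that a classical field has stimulated collisions but no spontaneous ones [9–11].

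In this paper we supply the spontaneous collisions, as follows.

a) We describe the whole gas by normally ordered correlation functions, and keep the Gross-Pitaevskii nonlinearity to all orders.

b) We eliminate the one remaining quantum term, to second order in the interaction and in a Markov approximation. This is a two-body problem, and involves no assumption about temperature or occupation.

c) We show that the result is generated by a cubic drift and a quadratic noise. This gives the new equation, (10) below.

d) We prove that (10) has the correct quantum kinetic limit, under the repeated random phase assumption of kinetic theory [12, 13].

Sect. 2 describes the system, and Sect. 3 derives the equation. The kinetic limit is stated in Sect. 4 and proved in Sect. 5. Sect. 6 takes the continuum limit and makes comparisons with earlier methods, and Sect. 7 sets out what has and has not been established.

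## 2. Description of the system

### 2.1 The Hamiltonian

We set $\hbar=1$ and use a periodic cubic grid of $M$ sites with unit spacing in $d$ dimensions:

$$H=\sum_{x,y}h(x,y)\,a^\dagger(x)a(y)+\frac u2\sum_x a^\dagger(x)^2a(x)^2. \tag{1}$$

The one-particle Hamiltonian $h$ includes the trap. We write $U_t=e^{-iht}$ and $\|h\|=\max_x\sum_y|h(x,y)|$. The grid belongs to the quantum model, like the wavenumber cutoff $\Delta$ of [3], and may extend far above the thermal energy.

On two-particle wavefunctions, let $h_2=h\otimes1+1\otimes h$, let $V$ be the projector onto coincident positions, and let $V(t)=e^{ih_2t}Ve^{-ih_2t}$.

### 2.2 The normally ordered equations of motion

The normal symbol of an operator is the polynomial $F(\alpha,\alpha^*)$ obtained by ordering it normally and replacing $a$ by $\alpha$. Its expectation is the average of $F$ over the Glauber-Sudarshan P-function. With $\partial_x=\partial/\partial\alpha(x)$, the map $i[H,\cdot]$ acts on symbols as $\mathcal L_0+u\mathcal L_1+u\mathcal L_2$, where

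$$\begin{aligned}
\mathcal L_0&=-i\sum_x(h\alpha)(x)\,\partial_x+\text{c.c.},\\
\mathcal L_1&=-i\sum_x|\alpha(x)|^2\alpha(x)\,\partial_x+\text{c.c.},\\
\mathcal L_2&=-\frac i2\sum_x\alpha(x)^2\,\partial_x^2+\text{c.c.}
\end{aligned}\tag{2}$$

The first two terms generate the Gross-Pitaevskii equation. The third is a diffusion with eigenvalues of both signs, so it cannot be simulated directly.

Put $\gamma_\alpha=(\alpha\otimes\alpha)(\alpha\otimes\alpha)^\dagger$. The one- and two-body density matrices are $\gamma_1=\langle\alpha\alpha^\dagger\rangle$ and $\gamma_2=\langle\gamma_\alpha\rangle$. From (2):

- $\mathcal L_1$ contributes $-iu\,\mathrm{Tr}_2[V,\gamma_2]$ to $\dot\gamma_1$, where $\mathrm{Tr}_2$ is the trace over the second particle.
- $\mathcal L_2$ contributes nothing to $\dot\gamma_1$, and $-iu[V,\gamma_2]$ to $\dot\gamma_2$.

### 2.3 The choice of operator ordering

The integrand of the quantum Boltzmann equation [14] is

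$$\begin{aligned}&(1+n_1)(1+n_2)n_3n_4-n_1n_2(1+n_3)(1+n_4)\\&\qquad=\big[(n_1+n_2)n_3n_4-n_1n_2(n_3+n_4)\big]+\big[n_3n_4-n_1n_2\big].\end{aligned}\tag{3}$$

A classical field produces the first bracket. With normal ordering, what remains is a damping of mode 1 and a non-negative source $n_3n_4$.

With Wigner ordering the field variance is $v=n+\frac12$, and what remains is $\frac14(v_1+v_2-v_3-v_4)$ [10, 11]. The source $\frac14(v_2-v_3-v_4)$ is then negative even in the vacuum, whereas noise can only give a positive source. We therefore depart from the Wigner representation used in [3].

## 3. Derivation of the stochastic equation

### 3.1 The spontaneous collision term

By Sect. 2.2, $\mathcal L_2$ first affects $\gamma_1$ at second order in $u$. In the interaction picture with respect to $h$, and for any initial state, the quantum and Gross-Pitaevskii results differ by

$$\begin{aligned}
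\gamma_1^{\rm qu}(t)-\gamma_1^{\rm GP}(t)&=-u^2\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\,\mathrm{Tr}_2\big[V(t_1),[V(t_2),\gamma_2]\big]+O(u^3)\\
&=u^2\int_0^t\!dt_1\!\int_0^t\!dt_2\,\Phi(t_1,t_2)\\
&\quad-\frac{u^2}2\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\,\mathrm{Tr}_2\big[[V(t_1),V(t_2)],\gamma_2\big]+O(u^3).
\end{aligned}\tag{4}$$

Here $\gamma_2$ has its initial value, and

$$\Phi(t_1,t_2)=\mathrm{Tr}_2\Big(V(t_1)\gamma_2V(t_2)-\tfrac12\{V(t_1)V(t_2),\gamma_2\}\Big). \tag{5}$$

The commutator term in the last line of (4) is a Hamiltonian correction to the pair interaction. It corresponds to the principal value integrals neglected in [3], and we also omit it.

### 3.2 The Markov approximation

We use the time coarse graining which puts weak coupling master equations into Lindblad form [15]. Choose a real window $w$ of compact support with $\int w^2\,ds=1$. In the integral of $\Phi$, replace the indicator function of $[0,t]^2$ by

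$$\lambda(t_1,t_2)=\int_0^t w(t_1-s)\,w(t_2-s)\,ds. \tag{6}$$

The *flat window* is $w(s)=\tau^{-1/2}$ for $|s|\le\tau/2$, and zero otherwise. For it, $\lambda=\max(0,1-|t_1-t_2|/\tau)$ except within $\tau/2$ of the ends of the interval. The approximation thus discards pair correlations older than $\tau$.

Define the Hermitian two-particle operator

$$L=\int w(s)\,V(s)\,ds. \tag{7}$$

Then $u^2\iint\lambda\Phi$ is the lowest order effect of the Schrödinger picture term

$$\dot\gamma_1\big|_{\rm spont}=u^2\,\mathrm{Tr}_2\Big(L\gamma_2L-\tfrac12\{L^2,\gamma_2\}\Big). \tag{8}$$

### 3.3 The stochastic Gross-Pitaevskii equation

The right hand side of (8) can be produced by a genuine diffusion. Define

$$\chi=L(\alpha\otimes\alpha),\qquad B(x)=\sum_y\alpha^*(y)\,(L\chi)(x,y),\qquad Q=\chi\chi^\dagger, \tag{9}$$

where $\chi(x,y)$ is regarded as a symmetric matrix. Our equation is the Itô equation

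$$\boxed{\,d\alpha(x)=-i\big[h\alpha+u|\alpha|^2\alpha\big](x)\,dt-\frac{u^2}{2}B(x)\,dt+u\sum_y\chi(x,y)\,dW^*(y)\,} \tag{10}$$

with $dW^*(x)\,dW(y)=\delta_{xy}\,dt$ and $dW(x)\,dW(y)=0$. Its generator is $\mathcal L_0+u\mathcal L_1+u^2\mathcal L_{\rm sp}$, where

$$\mathcal L_{\rm sp}=-\frac12\sum_x\big(B(x)\partial_x+\text{c.c.}\big)+\sum_{x,y}Q(x,y)\,\partial_x\partial_y^*. \tag{11}$$

The diffusion matrix $Q$ is positive semidefinite, and

$$\mathcal L_{\rm sp}(\alpha\alpha^\dagger)=\chi\chi^\dagger-\tfrac12(B\alpha^\dagger+\alpha B^\dagger)=\mathrm{Tr}_2\Big(L\gamma_\alpha L-\tfrac12\{L^2,\gamma_\alpha\}\Big). \tag{12}$$

The average of (12) gives (8), for any distribution of $\alpha$. No factorization or equilibrium assumption is needed.

### 3.4 General properties

The following hold in any trap.

i) *Particle number and existence.* The trace of (12) vanishes, so $N=\sum_x|\alpha(x)|^2$ has no drift. It is a non-negative local martingale, and hence $P(\sup_tN\ge N')\le N(0)/N'$. The coefficients of (10) are polynomials, so the solution is unique and exists for all time. The vacuum $\alpha=0$ is stationary.

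ii) *High occupation.* Rescale $\alpha$ by $\sqrt N$, keeping $uN$ and the grid fixed. The new drift is then of order $1/N$ and the noise of order $N^{-1/2}$, so (10) reduces to the Gross-Pitaevskii equation.

iii) *Any occupation.* Take the flat window, and let the eigenmodes of $h$ have independent uniform phases. Then the mean mode occupations at time $\tau$ agree with the quantum ones through order $u^2$. Indeed, $\gamma_2$ now commutes with $h_2$ and with the mode occupations. The commutator term in (4) therefore does not affect the occupations, and the contribution of $\Phi$ depends only on $t_1-t_2$. Its integral over $[0,\tau]^2$ equals its integral against (6).

## 4. The kinetic limit

Collisions produce effects of order one only after a time of order $u^{-2}$. We now show that (10) remains accurate on that time scale.

### 4.1 The uniform gas with random phases

Let $h$ be translation invariant, with dispersion $\epsilon(k)$ a fixed real trigonometric polynomial. We use the flat window.

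Let $n_k$ denote $|\alpha_k|^2$ in the stochastic theory, where $\alpha_k=M^{-1/2}\sum_xe^{-ikx}\alpha(x)$. In the quantum theory let it denote the measured occupation of mode $k$. In both cases put

$$p_k=\frac{n_k}M,\qquad g(x)=\sum_kp_k\,e^{ikx}. \tag{13}$$

Thus $g$ is the first order correlation function, $g(0)$ is the density, and $p_0=M^{-1}\sum_xg(x)$ is the condensate density.

Initially the modes are independent. The mode $k=0$ has $|\alpha_0|^2=cM$, with $c\ge0$, and a uniform phase. Each other $\alpha_k$ is a centred circular Gaussian, of arbitrary variance $f_k\le f_{\max}$. The quantum state is the one with this P-function.

At times $\tau,2\tau,\dots$ every mode is given an independent, uniformly distributed phase shift. In the quantum theory this is conjugation by $\exp(i\sum_k\theta_k\hat n_k)$. Between these times the evolution is given by (10), or by (1), without approximation. In both theories the occupations at the times $j\tau$ form a Markov chain.

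### 4.2 The quantum Boltzmann equation

For a collision with $k_1+k_2=k_3+k_4$ (mod $2\pi$), put $\Omega=\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$. For any function $\varphi$ of $k$, put $\Delta\varphi=\varphi_1+\varphi_2-\varphi_3-\varphi_4$. The line shape is

$$D(\Omega)=\frac1\tau\Big|\int_0^\tau e^{i\Omega s}ds\Big|^2=\int_{-\tau}^{\tau}\Big(1-\frac{|s|}\tau\Big)e^{i\Omega s}\,ds. \tag{14}$$

It satisfies $0\le D\le\tau$, and tends to $2\pi\delta(\Omega)$ as $\tau\to\infty$.

In the kinetic time $\bar t=u^2t$, the quantum Boltzmann equation for the densities $\nu_k$ is the requirement that, for every $\varphi$,

$$\frac{d}{d\bar t}\sum_k\varphi_k\nu_k=\mathcal K[\nu](\varphi)\equiv\sum_{k_1+k_2=k_3+k_4}D(\Omega)\,\Delta\varphi\;\eta_{34}\,\nu_3\nu_4\Big(\frac1M+\nu_1+\nu_2\Big). \tag{15}$$

Here $\eta_{34}=\frac12$ if $k_3=k_4=0$, and $\eta_{34}=1$ otherwise. The initial values are $\nu_0=c$ and $\nu_k=f_k/M$. Away from the condensate, (15) is the weak form of (3), and the term $1/M$ represents the spontaneous collisions. We write $G(x,\bar t)=\sum_k\nu_k(\bar t)e^{ikx}$.

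### 4.3 The main result

**Theorem.** *Fix $d,\epsilon,\tau,c,f_{\max}$ and any kinetic time $\bar t_*$. There is a constant $C$, depending only on these, such that for all $M$, all $0<u\le1$, all $x$, and all $j$ with $u^2\tau j\le\bar t_*$,*

$$\mathbb E\,\min\Big\{1,\big|g(x,j\tau)-G(x,u^2\tau j)\big|^2\Big\}\le C\Big(\frac1M+u\,\ell^5\Big),\qquad \ell=1+\ln\frac Mu. \tag{16}$$

*This holds both for the stochastic equation (10) and for the quantum dynamics (1). The same bound holds with $p_0-\nu_0$ in place of $g-G$. In the quantum case $\ell$ may be replaced by 1.*

The two theories therefore agree whenever $M\to\infty$ and $u\ln^5M\to0$. The quantum half is the familiar golden rule argument with its remainder controlled. We include it so that (10) is compared with the quantum dynamics itself.

## 5. Proof of the kinetic limit

Below, $C$ denotes constants depending only on the parameters fixed in the theorem, and $\varphi_x(k)=e^{ikx}$.

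### 5.1 Properties of the kinetic equation

i) Every negative term in the equation for $\nu_k$ contains a factor $\nu_k$, so $\nu$ stays non-negative. Taking $\varphi=1$ shows that $\bar\rho=\sum_k\nu_k\le c+f_{\max}$ is constant. The solution is therefore global.

ii) Let $\nu_{\max}=\max_{k\ne0}\nu_k$. Keeping only the gain terms gives, for $k\ne0$,

$$\frac{d\nu_k}{d\bar t}\le2\tau\sum_{k_3,k_4}\nu_3\nu_4\Big(\frac1M+\nu_k+\nu_{k_3+k_4-k}\Big)\le2\tau\bar\rho^2\Big(\frac1M+4\nu_{\max}\Big). \tag{17}$$

The last step uses the fact that $k_3$, $k_4$ and $k_3+k_4-k$ cannot all vanish. Hence $\nu_{\max}\le C/M$ up to time $\bar t_*$.

iii) Let $\|\cdot\|_W$ be the sum of the moduli of the Fourier coefficients, which is a submultiplicative norm. Regard $D\,\Delta\varphi_x$ as a function of $(k_1,k_3,k_4)$. By (14), its norm is at most $4\tau e^{4\tau\|\epsilon\|_W}$.

In $\mathcal K[p]$, replace $p_1+p_2$ by $2p_1$ using symmetry, and insert this Fourier series. Each sum $\sum_kp_ke^{iky}$ is $g(y)$, each sum $M^{-1}\sum_ke^{iky}$ is 0 or 1, and $p_0=M^{-1}\sum_yg(y)$. Thus $\mathcal K[p](\varphi_x)$ is a cubic polynomial in the $g(y)$, whose coefficients have moduli summing to at most $C$.

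It follows that $|\partial_{\bar t}^2G|\le C$. It also follows that, whenever $\sum_kp_k\le\bar\rho+1$,

$$\big|\mathcal K[p](\varphi_x)-\mathcal K[\nu](\varphi_x)\big|\le\sum_y\beta_y\,|g(y)-G(y)|,\qquad\sum_y\beta_y\le C, \tag{18}$$

with weights $\beta_y\ge0$ which do not depend on $p$ or $\nu$.

### 5.2 Evolution over one interval

Suppose that an interval starts with given occupations $p$, of density $\rho\le\bar\rho+1$, and ends with occupations $p'$. Let

$$F(p)=|g(x)-z|^2,\quad |z|\le\bar\rho,\qquad q=\sum_{k\ne0}p_k^2.$$

We shall show that there is an event $\mathcal E$, with $P(\mathcal E^c)\le Cu^6$, such that

$$\begin{aligned}\mathbb E\big[F(p')1_{\mathcal E}\big]\le{}&F(p)+2u^2\tau\,\mathrm{Re}\big[(g(x)-z)^*\mathcal K[p](\varphi_x)\big]\\&+Cu^2(q+1/M)+Cu^3\ell^5.\end{aligned}\tag{19}$$

In the stochastic case we may assume that $u\ell$ is smaller than any fixed constant, since (16) is otherwise trivial.

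#### 5.2.1 Expansion in the interaction

For a polynomial in the $\alpha(y)$ and $\alpha^*(y)$, let $\|\cdot\|$ be the sum of the moduli of its coefficients. Since $g(x)=M^{-1}\sum_y\alpha^*(y)\alpha(y+x)$, we have $\|g(x)\|=1$.

The absolute row and column sums of $U_s$ are at most $e^{\|h\||s|}$, and $\|h\|\le\|\epsilon\|_W$. Therefore

$$\kappa\equiv\max_x\sum_{y,x',y'}|L(x,y;x',y')|\le\sqrt\tau\,e^{2\tau\|h\|}.$$

By (9), $\|B(x)\|\le\kappa^2$ and $\sum_y\|Q(x,y)\|\le\kappa^2$. Consequently $\mathcal L_1$, $\mathcal L_2$, $\mathcal L_{\rm sp}$ and $e^{t\mathcal L_0}$ (for $|t|\le\tau$) are bounded on polynomials of bounded degree, uniformly in $M$. The first three raise the degree by at most two, and the last preserves it.

Put $(\mathcal M_1,\mathcal M_2)=(\mathcal L_1,\mathcal L_{\rm sp})$ in the stochastic case, and $(\mathcal L_1+\mathcal L_2,0)$ in the quantum case. In the latter, $F$ is represented by its normal symbol $|g(x)-z|^2+g(0)/M$. In both cases $\mathcal L_0F=0$. Define $F_s=F+uF_s^{(1)}+u^2F_s^{(2)}$, where

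$$\begin{aligned}F_s^{(1)}&=\int_s^\tau e^{(t-s)\mathcal L_0}\mathcal M_1F\,dt,\\ F_s^{(2)}&=\int_s^\tau e^{(t-s)\mathcal L_0}\big(\mathcal M_1F_t^{(1)}+\mathcal M_2F\big)\,dt.\end{aligned}\tag{20}$$

Then $F_\tau=F$, and

$$\big(\partial_s+\mathcal L_0+u\mathcal M_1+u^2\mathcal M_2\big)F_s=u^3R_s, \tag{21}$$

where $R_s=\mathcal M_1F_s^{(2)}+\mathcal M_2F_s^{(1)}+u\mathcal M_2F_s^{(2)}$ has degree at most 10 and $\|R_s\|\le C$.

Let $\langle\cdot\rangle_0$ denote the initial expectation, over the phases or in the Fock state. Expanding in plane waves, only terms whose two sets of momenta are permutations of one another survive. Hence $\langle|\alpha(y)|^{2r}\rangle_0$ and $\langle a^\dagger(y)^ra(y)^r\rangle_0$ are at most $r!\rho^r$.

#### 5.2.2 The stochastic remainder

Put $b^2=A\ell$, with $A$ a large constant. Hoeffding's inequality states that a sum of independent centred variables, bounded in modulus by $c_k$, exceeds $r$ in modulus with probability at most $2\exp(-r^2/2\sum c_k^2)$. We apply it to the real and imaginary parts of $\alpha(y,0)$. The event $\mathcal E_0=\{\max_y|\alpha(y,0)|\le b\}$ then fails with probability at most $4Me^{-b^2/4\rho}$.

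Let $t_b$ be the first time at which $\max_y|\alpha(y)|$ reaches $2e^{\tau\|h\|}b$. Up to time $\min(t_b,\tau)$, the nonlinear drifts in (10) change each $\alpha(y)$ by at most $Cub^3\le b/4$. The noise integral at each site has quadratic variation at most $Cu^2b^4$.

A continuous real martingale which starts at zero, and has quadratic variation at most $v$, reaches $\pm r$ with probability at most $2e^{-r^2/2v}$. Since $ub^2\le1$, all the noise integrals therefore stay below $b/4$ in modulus, except with probability $4Me^{-b^2/C}$. The constant here is independent of $A$.

When they do, and $\mathcal E_0$ holds, Gronwall's inequality gives $\max_y|\alpha(y,t)|\le\frac32be^{\|h\|t}$, so that $t_b>\tau$. For large enough $A$, the event $\mathcal E=\mathcal E_0\cap\{t_b>\tau\}$ thus has $P(\mathcal E^c)\le Cu^6$.

Now apply Itô's formula to $F_s(\alpha(s))$ on $\mathcal E_0$, stopped at $\min(t_b,\tau)$. There are three errors:

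- The right hand side of (21) contributes at most $Cu^3b^{10}$.
- The event $\mathcal E_0\setminus\mathcal E$ contributes at most $Cb^8u^6$.
- Restoring $\mathcal E_0^c$ to the initial average costs at most $\langle|F_0|^2\rangle_0^{1/2}P(\mathcal E_0^c)^{1/2}\le Cu^3$.

Hence

$$\mathbb E\big[F(p')1_{\mathcal E}\big]=\langle F_0\rangle_0+O(u^3\ell^5). \tag{22}$$

#### 5.2.3 The quantum remainder

The particle number is fixed, so the Hilbert space is finite dimensional. Put $N_y=a^\dagger(y)a(y)$, $\omega(N)=(1+N)^5$ and $Z(t)=\max_y\langle\omega(N_y)\rangle$. By Sect. 5.2.1, $Z(0)\le C$.

The on-site terms of $H$ commute with $N_y$. For $y'\ne y$,

$$[a^\dagger(y)a(y'),\omega(N_y)]=-a^\dagger(y)\big(\omega(N_y+1)-\omega(N_y)\big)a(y').$$

By the Cauchy-Schwarz and Hölder inequalities, the expectation of this operator is at most $CZ$ in modulus. Gronwall's inequality then gives $Z(t)\le C$ for $t\le\tau$.

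Each monomial of $R_s$ has $r\le5$ creation operators and $r$ annihilation operators. Its expectation is bounded by $Z$, because

$$\|a(y_1)\cdots a(y_r)\psi\|^2\le\langle N_{y_1}\cdots N_{y_r}\rangle\le Z.$$

Integrating (21) gives (22), with $\mathcal E$ the certain event and with 1 in place of $\ell$.

### 5.3 The collision terms

It remains to evaluate $\langle F_0\rangle_0$. The first order term vanishes in both theories, and we write $\langle F_0\rangle_0=F(p)+u^2\tau\,\mathcal AF$.

Let $\sigma_{12}$ be 1 if $k_1=k_2$, and 2 otherwise. Let $\sum'$ run over ordered quadruples with $k_1+k_2=k_3+k_4$ and $\{k_1,k_2\}\ne\{k_3,k_4\}$. The two pairs are then disjoint. Such a collision changes the occupations by $m=e_{k_1}+e_{k_2}-e_{k_3}-e_{k_4}$, where the $e_k$ are unit vectors, and each $m$ arises from $\sigma_{12}\sigma_{34}$ quadruples.

#### 5.3.1 Stochastic collisions

Put $\mathcal L_1(t)=e^{t\mathcal L_0}\mathcal L_1e^{-t\mathcal L_0}$. The part of $F_0^{(2)}$ containing $\mathcal L_1$ twice is $\frac12\big(\int_0^\tau\mathcal L_1(t)\,dt\big)^2F$, plus an integral of commutators acting on $F$. Each commutator is a Hamiltonian vector field, and its action on a function of the occupations has zero phase average.

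The integral $\int_0^\tau\mathcal L_1(t)\,dt$ is the Hamiltonian vector field of $S=\frac12\int_0^\tau\sum_y|U_t\alpha(y)|^4dt$. Expand $S=\sum_mS_m(n)e^{im\cdot\theta}$ in the mode phases. For $m\ne0$,

$$|S_m|^2=\Big(\frac{\sigma_{12}\sigma_{34}}{2M}\Big)^2\tau D\,n_1n_2n_3n_4.$$

A Hamiltonian vector field is divergence free in the variables $(n,\theta)$. The phase average of its square acting on $F$ is therefore $\sum_m\nabla_m(|S_m|^2\nabla_mF)$, where $\nabla_m=m\cdot\partial/\partial n$. Thus

$$\mathcal AF=\frac1{2M^2}\sum{}'\frac{\sigma_{12}\sigma_{34}}4D\,\nabla_m\big(n_1n_2n_3n_4\nabla_mF\big)+\langle\mathcal L_{\rm sp}F\rangle_0. \tag{23}$$

We first apply this to $g=g(x)$, writing $\varphi$ for $\varphi_x$. We have $\nabla_mg=\Delta\varphi/M$, and

$$\nabla_m(n_1n_2n_3n_4)=\frac2{\sigma_{12}}(n_1+n_2)n_3n_4-\frac2{\sigma_{34}}n_1n_2(n_3+n_4).$$

Exchanging the two pairs reverses the sign of $\Delta\varphi$, so these two terms contribute equally.

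For the last term of (23) we use (12), together with $|\langle k_1k_2|L|k_3k_4\rangle|^2=D/M^2$. The phase average of $\gamma_\alpha$ is diagonal in unordered pairs of momenta, and we obtain

$$\langle\mathcal L_{\rm sp}\,g\rangle_0=\frac1{M^3}\sum{}'D\,\Delta\varphi\,\frac{\sigma_{34}}2\,n_3n_4.$$

Adding the two parts gives

$$\mathcal Ag=\frac1{M^3}\sum{}'D\,\Delta\varphi\,\frac{\sigma_{34}}2\,n_3n_4\,(1+n_1+n_2). \tag{24}$$

#### 5.3.2 Quantum collisions

The transition probabilities between Fock states give, at order $u^2$,

$$\mathcal AF=\frac1{M^2}\sum{}'\frac{\sigma_{12}\sigma_{34}}4D\,n_3(n_4-\delta_{34})(n_1+1)(n_2+1+\delta_{12})\big[F(n+m)-F(n)\big], \tag{25}$$

where $\delta_{12}=\delta_{k_1k_2}$. We use the identity

$$(n_1+1)(n_2+1+\delta_{12})=n_1(n_2-\delta_{12})+\frac2{\sigma_{12}}(1+n_1+n_2).$$

In $\mathcal Ag$ the first term on the right cancels under exchange of the pairs. The second gives (24), with $n_3n_4$ replaced by $n_3(n_4-\delta_{34})$. This replacement changes the sum by at most $C/M$.

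The expression (24) differs from $\mathcal K[p](\varphi)$ only in the terms with $k_3=k_4\ne0$, which total at most $Cq$. In both theories, therefore,

$$|\mathcal Ag-\mathcal K[p](\varphi)|\le C(q+1/M).$$

#### 5.3.3 Fluctuations

For $F=|g-z|^2$, both (23) and (25) have the form $\mathcal AF=2\,\mathrm{Re}[(g-z)^*\mathcal Ag]+\Gamma$. The Hamiltonian part of $\Gamma$ is in either case at most

$$C\sum{}'(p_1+2/M)(p_2+2/M)\,p_3p_4\le C(q+1/M). \tag{26}$$

To see this, note that the terms containing $2/M$ total at most $C/M$. In the remaining terms at least two of the four momenta are non-zero. With the other two fixed, the Cauchy-Schwarz inequality bounds the sum over these two by $q$. Summing over the other two gives a factor $\rho^2$.

The noise in (10) adds to $\Gamma$ the phase average of

$$\sum_{y,y'}Q(y,y')\big(\partial_yg\,\partial^*_{y'}g^*+\partial_yg^*\,\partial^*_{y'}g\big).$$

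Each derivative has norm $1/M$, so this is a polynomial of degree six and norm at most $2\kappa^2/M$. Its average is at most $C/M$. Together with (22), these estimates prove (19).

### 5.4 Accumulation of errors

Let $g_j$ and $G_j$ be the values after $j$ intervals, and put $\delta_j=g_j-G_j$. We define $Y_j(x)=|\delta_j(x)|^2$ until one of two things happens:

- If $g_j(0)>\bar\rho+1$, we hold $Y$ at its current value from then on.
- If $\mathcal E$ fails during an interval, we set $Y$ to zero from then on.

Let $O_j$ be the event that neither has happened by step $j$, and put $\mathsf e_j=\max_x\mathbb EY_j(x)$. The initial occupations are independent, so in both theories

$$\mathsf e_0\le\big[c+f_{\max}(1+f_{\max})\big]/M.$$

On $O_j$ we apply (19) with $z=G_{j+1}(x)$. By Sect. 5.1, $G_{j+1}(x)-G_j(x)=u^2\tau\,\mathcal K[\nu](\varphi_x)+O(u^4)$. Hence

$$\begin{aligned}\mathbb E\big[Y_{j+1}(x)-Y_j(x)\big]\le\mathbb E\,1_{O_j}\Big\{&2u^2\tau\,\mathrm{Re}\big[\delta_j(x)^*(\mathcal K[p]-\mathcal K[\nu])(\varphi_x)\big]\\&+Cu^2(q+1/M)+Cu^3\ell^5\Big\}.\end{aligned}$$

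By (18) and the Cauchy-Schwarz inequality, the first term is at most $Cu^2\mathsf e_j$. By Parseval's identity and the bound on $\nu_{\max}$,

$$q\le\frac2M\sum_y|\delta_j(y)|^2+\frac CM.$$

It follows that

$$\mathsf e_{j+1}\le(1+Cu^2)\,\mathsf e_j+Cu^2\big(1/M+u\ell^5\big). \tag{27}$$

Since $j\le\bar t_*/u^2\tau$, this gives $\mathsf e_j\le C(1/M+u\ell^5)$.

If the density condition has stopped the process, then $Y_j(0)>1$, so this has probability at most $\mathsf e_j$. A failure of $\mathcal E$ has probability at most $Cju^6\le Cu^4$. On $O_j$ we have $|\delta_j(x)|^2=Y_j(x)$ and $|p_0-\nu_0|^2\le M^{-1}\sum_yY_j(y)$. This proves the theorem. ∎

## 6. The continuum limit and other methods

### 6.1 Infinite volume

Let the initial $f_k$ be the values of a continuous function on the Brillouin zone, and normalize $\int dk=1$. For $c=0$, the continuum form of (15) is

$$\frac{\partial f_1}{\partial\bar t}=2\iint dk_2\,dk_3\,D(\Omega)\big[(1+f_1)(1+f_2)f_3f_4-f_1f_2(1+f_3)(1+f_4)\big]. \tag{28}$$

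For $c>0$, substituting $\nu_k=c\,\delta_{k0}+f(k)/M$ in (15) also gives the condensate growth equation

$$\begin{aligned}\frac{dc}{d\bar t}={}&2c\iint dk_3\,dk_4\,D(\Omega)\big[(1+f_2)f_3f_4-f_2(1+f_3)(1+f_4)\big]\\&-c^2\int dk\,D(\epsilon_k+\epsilon_{-k}-2\epsilon_0)\,(1+f_k+f_{-k}),\end{aligned}\tag{29}$$

with $k_1=0$ in the first integral, and corresponding exchange terms in (28).

The continuum system has a global continuous solution, by the bounds i) and ii) of Sect. 5.1. When sampled on the grid, this solution satisfies (15) up to Riemann sum errors which vanish in $\ell^1$. Since $\mathcal K$ is Lipschitz on bounded sets of $\ell^1$, uniformly in $M$, Gronwall's inequality shows that the solution of (15) converges to it.

### 6.2 Energy conserving collisions

Take $c=0$, $d\ge3$ and nearest neighbour hopping. As $\tau\to\infty$, the solution of (28) converges uniformly to that of the Uehling-Uhlenbeck equation [14], in which $D=2\pi\delta(\Omega)$. This holds on every compact time interval on which the latter has a continuous solution. It follows from an $\ell^3$ dispersive estimate of the kind used in [16].

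i) In one dimension the free propagator has modulus $|J_n(z)|$, with $z$ proportional to the time $s$. Neumann's addition formula and Parseval's identity give

$$\sum_nJ_n(z)^4=\int_0^{2\pi}J_0\big(2z\sin\tfrac\theta2\big)^2\frac{d\theta}{2\pi}\le C\,\frac{\ln(2+|z|)}{1+|z|}.$$

Since $\sum_nJ_n^2=1$, we have $\sum_n|J_n|^3\le(\sum_nJ_n^4)^{1/2}$. The $d$-dimensional propagator is a product, so $\sum_y|U_s(y,0)|^3$ is integrable in $s$ when $d\ge3$.

ii) For real functions $a,b,b'$ of $k$, put $b_s(y)=\int dk\,b(k)e^{iky-i\epsilon(k)s}$. Then

$$\iint dk_2\,dk_3\,D\,a_2b_3b'_4=\int_{-\tau}^\tau ds\Big(1-\frac{|s|}\tau\Big)e^{i\epsilon_1s}\sum_ye^{-ik_1y}a_s(y)^*\,b_s(y)\,b'_s(y). \tag{30}$$

For trigonometric polynomials this converges uniformly in $k_1$ as $\tau\to\infty$, by i) and dominated convergence.

iii) Taking $a=b=b'=1$ bounds $\iint D$ uniformly in $\tau$ and $k_1$. As $D\ge0$, the convergence extends to all continuous functions, and the collision operators have a common local Lipschitz constant. Gronwall's inequality completes the argument.

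The bracket in (28) vanishes at $\Omega=0$ for any Bose-Einstein distribution with $\mu<\min\epsilon$. These distributions are therefore stationary in the limit, although no temperature appears in (10).

### 6.3 Comparison with other methods

i) *Classical field and truncated Wigner methods.* With $\mathcal L_{\rm sp}$ deleted, Sect. 5 gives (15) without the term $1/M$. The Gross-Pitaevskii equation thus misses $n_3n_4-n_1n_2$ in (3), and the truncated Wigner method misses $\frac14(n_1+n_2-n_3-n_4)$. Neither error decreases as $u\to0$. For small occupations of order $\zeta$, the true collision term is of order $\zeta^2$, while these methods give orders $\zeta^3$ and $\zeta$ respectively.

ii) *The reservoir theories.* Choose any energy $E_R$, and consider a mode 1 below it. The collisions in (28) with the other three modes above $E_R$ give the integrals which define the growth amplitudes $G^{(\pm)}$ of [3]. Here they retain their full frequency and momentum dependence. Collisions with two modes below $E_R$ give the scattering process of [3], and those with three give the evaporative process of [6]. Equation (10) produces all of these, and the collisions within each band, without reference to $E_R$ and without requiring $f$ to be thermal.

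iii) *Other descriptions.* Positive-P and stochastic wavefunction methods [17, 18] are exact, but use two fields, and their sampling error restricts the accessible time. The method of [19] couples a condensate to a separate Boltzmann gas. The drift $B$ is related to the elastic scattering loss term of [20], and to the pair memory term of [21]; the noise in (10) returns the scattered atoms to the field. The closest idea known to us is Lacroix's use of a weak coupling stochastic mean field equation to represent the collision term for fermions [22]. We know of no earlier reservoir-free equation for a single classical Bose field, with positive probabilities, whose kinetic limit is (28).

## 7. Conclusions and outlook

Equation (10) dispenses with the high temperature expansion, the high occupation condition and the thermal reservoir of [3]. It retains a weak coupling and Markov approximation, applied now only to the spontaneous part of a two-body collision. It reduces to the Gross-Pitaevskii equation for highly occupied fields, and to the quantum Boltzmann equation in the kinetic limit of Sect. 4.

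### 7.1 The range of validity

i) The equation and Sect. 3 apply to any trap. The long time theorem is restricted to a uniform gas with repeated phase randomization. We have not proved it without that randomization, which even for the Gross-Pitaevskii equation alone is a major undertaking [23].

ii) The theorem holds $\tau$ fixed as $u\to0$, so it does not resolve the Bogoliubov spectrum. A finite $\tau$ also broadens energy conservation, and permits the pair creation described by the last term of (29). In the isolated gas this term is an artefact of the window. We have taken the limit $\tau\to\infty$ only in the absence of a condensate.

iii) The construction matches the one-body density matrix. It does not represent squeezing or the quantum correlations between scattered partners. Unlike the equation of [3], it is not claimed to have an exact Gibbs distribution at finite $u$.

### 7.2 Technical aspects

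No two-particle function need be stored. Define

$$\mathcal T(\xi;\alpha,\alpha')=\int ds\,w(s)\,U_{-s}\big[(U_s\xi)^*(U_s\alpha)(U_s\alpha')\big], \tag{31}$$

where the products are pointwise. By (7) and (9), the noise in (10) is $u\,\mathcal T(dW;\alpha,\alpha)$. If $\xi$ is a complex Gaussian field with unit covariance, then

$$B=\mathbb E_\xi\,\mathcal T\big(\alpha;\mathcal T(\xi;\alpha,\alpha),\xi\big).$$

One sample of $\xi$ per time step gives the correct mean and covariance of the increment, to first order in the step. The only operations required are free propagation and multiplication of one-particle fields. We have not carried out simulations.

### 7.3 Outlook

The natural application is condensate formation from a vapour far from equilibrium, where the low modes become coherent while most atoms remain in weakly occupied modes. The main theoretical question left open is how to build the mean field into $L$, so that the kinetic limit extends to the phonon regime.
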